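# A short proof of the sharp Strichartz estimates for a rough wave parametrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Szeftel's sharp Strichartz estimates for the plane wave parametrix on a rough Lorentzian background. The core is the dispersive estimate, which we obtain under exactly his hypotheses from one application of Stokes' theorem on the sphere of directions. The statement needs one correction. The original proof tacitly uses the fixed-time $L^2$ bound for the parametrix. We show by a counterexample that the theorem is false without this bound. With it, we obtain every admissible estimate with no loss.

## 1. Setting and results

Let $(\mathcal M,g)$ be a four-dimensional space-time foliated by spacelike slices $\Sigma_t$, $0\le t\le1$, with future unit normal $T$ and lapse $n=1/T(t)$. Write $\nabla$ for the gradient on $\Sigma_t$. Write $\partial$ for the gradient in $\omega\in\mathbb S^2$, viewed as a vector in $\omega^\perp\subset\mathbb R^3$.

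The phase $u(P,\omega)$, $P\in\mathcal M$, solves the eikonal equation $Tu=-|\nabla u|$. The functions $u$, $\partial u$ and their first derivatives in $P$ are understood to be continuous. No modulus of continuity is used. Put
$$b=|\nabla u|^{-1},\qquad N=b\nabla u,\qquad u_P=u(P,\cdot).$$
For $f\in C^1(\mathbb S^2)$ let $Jf(\omega)=f(\omega)\omega+\partial f(\omega)\in\mathbb R^3$, and set $X_\omega(P)=Ju_P(\omega)$.

The hypotheses of [S, §2] are as follows, with $\varepsilon$ a small universal constant.

- **(H1)** $\frac12\le n\le2$ and $|b-1|+|\partial b|\le\varepsilon$.
- **(H2)** $|g(\partial N,\partial N)-I_2|\le\varepsilon$ and $\big||N(\omega)-N(\nu)|-|\omega-\nu|\big|\le\varepsilon|\omega-\nu|$.
- **(H3)** For all $t$ and $\omega$, $(u,\partial u)$ is a global coordinate system on $\Sigma_t$. That is, $X_\omega:\Sigma_t\to\mathbb R^3$ is a diffeomorphism (see [S, Remark 3.2]).

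The bound on the volume element assumed in [S] follows from these, by (3) below.

The parametrix is
$$SF(P)=\int_{\mathbb R^3}e^{i|\xi|u(P,\xi/|\xi|)}F(\xi)\,d\xi .$$
Let $A_j=\{2^{j-1}\le|\xi|\le2^{j+1}\}$. Call $(p,q)$ *admissible* if $2\le p\le\infty$, $2\le q<\infty$ and $\frac1p+\frac1q\le\frac12$, and put $r=\frac32-\frac1p-\frac3q$. The sharp Strichartz estimate is
$$\|SF\|_{L^p_{[0,1]}L^q(\Sigma_t)}\le C\,2^{jr}\|F\|_{L^2}\qquad(j\ge0,\ F\in L^2(A_j)).\tag{1}$$
In [S], $F$ is written as a dyadic cutoff times $f$. The case $(p,q)=(\infty,2)$ of (1) is the *energy bound*
$$\sup_t\|SF\|_{L^2(\Sigma_t)}\le M\|F\|_{L^2}\qquad(j\ge0,\ F\in L^2(A_j)).\tag{E}$$

### Previous work

For the flat estimates and the $TT^*$ method, see [St, GV, KT]. Rough metrics were treated by Smith [Sm], Tataru [T] and Smith–Tataru [ST], among others.

Szeftel [S, Theorem 2.7] states (1) for all admissible pairs under (H1)–(H3), as a step in the proof of the bounded $L^2$ curvature theorem [KRS]. I know of no other approach at this regularity. All comments on [S] refer to its arXiv version.

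The work in [S] is the proof of a dispersive kernel bound, which occupies §§4–5 and four appendices. It divides a slice into three regions, describes the zero set of the phase difference as a graph, constructs two auxiliary curves, and proves four pointwise lower bounds. Estimate (1) is then deduced by interpolation "according to the standard procedure" [S, §3.3]. The other endpoint of that interpolation is (E), which is neither proved nor listed as a hypothesis there.

### Results

**Theorem 1.** There is a universal $\varepsilon_0>0$ such that (H1)–(H3) with $\varepsilon\le\varepsilon_0$ imply the following.

(i) For $P\in\Sigma_t$, $Q\in\Sigma_s$, $s\ne t$, and $\delta>0$,
$$\big|\{\omega\in\mathbb S^2:|u(Q,\omega)-u(P,\omega)|\le\delta\}\big|\lesssim\frac{\delta}{|s-t|}.\tag{2}$$

(ii) If (E) holds, then (1) holds for every admissible pair, with $C=C_{p,q}M^{2/q}$.

(iii) For admissible pairs with $r\ge1$, (1) holds with $C=C_{p,q}$ even without (E).

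Since (E) is one of the estimates (1), part (ii) proves the conclusion of Szeftel's theorem for every phase for which that conclusion is true. The next result shows that no proof can dispense with (E).

**Theorem 2.** For every $\varepsilon>0$ there are $q_0>2$ and a smooth phase on the Minkowski slab $[0,1]\times\mathbb R^3$, satisfying (H1)–(H3), such that (1) fails at $j=0$ for every admissible pair with $q<q_0$. In particular, (E) fails.

The new proof consists of §2 and §3. From [S] we keep the idea of integrating by parts only in $|\xi|$, and the identity (5) along light rays, which we reprove. Estimate (2) is a continuous analogue of the wave packet overlap estimates of [Sm, ST].

The new step is to introduce a third point $Q'$. It supplies a function on $\mathbb S^2$ whose gradient is nearly perpendicular to that of $u_Q-u_P$. Stokes' theorem then bounds the area in (2) directly, and this replaces all the constructions listed above.

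Sections 4 and 5 prove Theorem 1(iii) and Theorem 2. The main proof does not use them.

We use Riesz–Thorin interpolation and the Hardy–Littlewood–Sobolev (HLS) inequality: for $2<a\le\infty$, convolution with $|x|^{-2k/a}$ maps $L^{a'}(\mathbb R^k)$ to $L^a(\mathbb R^k)$. The case $a=\infty$ is trivial. Implicit constants are absolute in §2 and may depend on $p,q$ afterwards.

## 2. The sublevel set estimate

For $P\in\Sigma_t$ and $Q\in\Sigma_s$, write
$$\phi=u_Q-u_P,\qquad\tau=|s-t|,\qquad Z_\delta=\{\omega:|\phi(\omega)|\le\delta\}.$$
Let $B(\nu,\theta)=\{\omega\in\mathbb S^2:|\omega-\nu|\le\theta\}$. Both lemmas below allow $\tau=0$.

**Lemma 3.** Let $\omega,\nu\in\mathbb S^2$, $\theta=|\omega-\nu|$ and $D=|\partial\phi(\nu)|$. Then

(a) $\tau\theta^2\lesssim|\phi(\omega)|+|\phi(\nu)|+D\theta$;

(b) $\big||\partial\phi(\omega)|-D\big|\lesssim(\varepsilon+\theta)D+|\phi(\nu)|+\tau\theta$.

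*Proof.* We go from $P$ to $Q$ along a light ray and then within a slice.

*Within a slice.* Let $V$ be tangent to a slice. Then $dX_\omega(V)=J[b^{-1}g(N,V)](\omega)$. By (H1), in an orthonormal basis beginning with $\omega$, this vector has components
$$g(N,V),\quad g(\partial_1N,V),\quad g(\partial_2N,V),$$
up to errors $O(\varepsilon|V|)$. By (H2) and $|N|=1$, the Gram matrix of $N,\partial_1N,\partial_2N$ is $I+O(\varepsilon)$. Hence
$$|dX_\omega(V)|=(1+O(\varepsilon))|V|.\tag{3}$$
By (H3), $X_\omega\circ X_\nu^{-1}$ and its inverse are therefore $(1+O(\varepsilon))$-Lipschitz maps of $\mathbb R^3$. So for $P',Q$ in the same slice,
$$|X_\omega(Q)-X_\omega(P')|=(1+O(\varepsilon))\,|X_\nu(Q)-X_\nu(P')|.\tag{4}$$

*Along a ray.* Let $L=n(T+N(\nu))$. Then $Lt=1$, and the eikonal equation gives
$$Lu(\cdot,\omega)=\frac{n}{b(\omega)}\big(g(N(\nu),N(\omega))-1\big)=-\frac{n}{2b(\omega)}|N(\omega)-N(\nu)|^2.\tag{5}$$
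The right side and its $\omega$-gradient vanish at $\omega=\nu$, so $LX_\nu=0$. Thus $L=\partial/\partial t$ in the global coordinates $(t,X_\nu)$.

Let $P'\in\Sigma_s$ be the point with $X_\nu(P')=X_\nu(P)$, and split
$$\phi=\phi_1+\phi_2,\qquad\phi_1=u_{P'}-u_P,\qquad\phi_2=u_Q-u_{P'}.$$
Integrate (5) and its $\omega$-gradient from $P$ to $P'$, using (H1) and (H2), and apply (4) to $\phi_2$. For every $\omega$ this gives
$$|\phi_1(\omega)|\approx\tau\theta^2,\qquad|\partial\phi_1(\omega)|\lesssim\tau\theta,\qquad|J\phi_2(\omega)|=(1+O(\varepsilon))|J\phi(\nu)|.\tag{6}$$

The last quantity is $D+O(\varepsilon D+|\phi(\nu)|)$, and it bounds $|\partial\phi_2|$. Since $\phi_2(\nu)=\phi(\nu)$, we get
$$|\phi_2(\omega)|\lesssim|\phi(\nu)|+D\theta.$$
Now (a) follows from $|\phi_1|\le|\phi|+|\phi_2|$, and (b) follows from $|\partial\phi-J\phi_2|\le|\partial\phi_1|+|\phi_2|$. ∎

**Lemma 4.** There is an absolute $\kappa\in(0,1)$ with the following property. Suppose that $\varepsilon\le\kappa$, $0<\theta\le\kappa$, $D=|\partial\phi(\nu)|>0$ and $|\phi(\nu)|+\tau\theta\le\kappa D$. Then for every $\delta>0$,
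$$|Z_\delta\cap B(\nu,\theta)|\lesssim\delta\theta/D.$$

*Proof.* By (H3) there is $Q'\in\Sigma_s$ with
$$X_\nu(Q')=X_\nu(Q)+\nu\times\partial\phi(\nu).$$
Put $\psi=u_{Q'}-u_Q$. Then $\psi(\nu)=0$ and $\partial\psi(\nu)=\nu\times\partial\phi(\nu)$.

Apply Lemma 3(b) to the three pairs $(P,Q)$, $(Q,Q')$ and $(P,Q')$. Throughout $B(\nu,2\theta)$ we obtain
$$|\partial\phi|=D+O(\kappa D),\qquad|\partial\psi|=D+O(\kappa D),\qquad|\partial\phi+\partial\psi|=\sqrt2D+O(\kappa D).$$
Hence $\partial\phi\cdot\partial\psi=O(\kappa D^2)$ there. The Jacobian $\{\phi,\psi\}=\omega\cdot(\partial\phi\times\partial\psi)$ therefore satisfies
$$\{\phi,\psi\}^2=|\partial\phi|^2|\partial\psi|^2-(\partial\phi\cdot\partial\psi)^2=(1+O(\kappa))D^4.$$
It is continuous and equals $D^2$ at $\nu$. So $\{\phi,\psi\}\ge D^2/2$ on $B(\nu,2\theta)$ if $\kappa$ is small.

Choose a smooth $\zeta\ge0$ supported in $B(\nu,2\theta)$, equal to $1$ on $B(\nu,\theta)$, with $\int|\partial\zeta|\lesssim\theta$. Stokes' theorem gives $\int_{\mathbb S^2}\{f,\psi\}=\int_{\mathbb S^2}df\wedge d\psi=0$. This holds for smooth functions, and hence for $C^1$ functions by approximation. Taking $f=\zeta\,\delta\arctan(\phi/\delta)$, we find
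$$\frac{D^2}{4}\,|Z_\delta\cap B(\nu,\theta)|\le\int\frac{\zeta\,\{\phi,\psi\}}{1+\phi^2/\delta^2}=-\int\delta\arctan(\phi/\delta)\,\{\zeta,\psi\}\lesssim\delta\theta D.\qquad∎$$

**Proof of Theorem 1(i).** We may assume $Z_\delta$ is nonempty. Let $\rho\le2$ be its diameter, and let $c>0$ be a small absolute constant. If $\delta\ge c\tau\rho^2$, then $|Z_\delta|\lesssim\rho^2\lesssim\delta/\tau$.

Suppose instead that $\delta<c\tau\rho^2$. Let $\nu\in Z_\delta$ and $D=|\partial\phi(\nu)|$. Some $\omega\in Z_\delta$ has $\rho/2\le|\omega-\nu|\le\rho$, so Lemma 3(a) gives $\tau\rho^2\lesssim\delta+D\rho$. For small $c$ we can absorb $\delta$, and obtain $\tau\rho\lesssim D$ with a constant independent of $c$.

Take $\theta=c\rho$. For small $c$ we have $\theta\le\kappa$ and $|\phi(\nu)|+\tau\theta\le3c\tau\rho\le\kappa D$. Lemma 4 gives
$$|Z_\delta\cap B(\nu,c\rho)|\lesssim\delta\rho/D\lesssim\delta/\tau.$$
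Since $Z_\delta$ has diameter $\rho$, it is covered by $O(c^{-2})$ such caps centred in $Z_\delta$. ∎

## 3. The Strichartz estimates

**Proof of Theorem 1(ii).** For $j=0$, interpolate (E) with the Cauchy–Schwarz bound $\|SF\|_\infty\lesssim\|F\|_2$.

Let $j\ge1$ and $\lambda=2^j$. Fix $\chi\in C_c^\infty((\frac14,4))$ with $0\le\chi\le1$ and $\chi=1$ on $[\frac12,2]$. Define
$$U_tF=S\big(\chi(|\xi|/\lambda)F\big)\big|_{\Sigma_t}.$$
Then $U_tF=SF|_{\Sigma_t}$ for $F\in L^2(A_j)$. The cutoff is supported in $A_{j-1}\cup A_{j+1}$, so $\|U_t\|_{L^2\to L^2}\le2M$.

The kernel of $U_sU_t^*$ is
$$K(Q,P)=\lambda^3\int_{\mathbb S^2}\int_0^\infty e^{i\lambda\mu\phi(\omega)}\chi(\mu)^2\mu^2\,d\mu\,d\omega.$$
Two integrations by parts in $\mu$, followed by (2), give the dispersive estimate:
$$|K|\lesssim\lambda^3\int_{\mathbb S^2}\frac{d\omega}{(1+\lambda|\phi|)^2}=\lambda^3\int_0^\infty\frac{2\,|Z_{a/\lambda}|}{(1+a)^3}\,da\lesssim\lambda^3\min\Big(1,\frac1{\lambda\tau}\Big).\tag{7}$$

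Interpolate (7) with the $L^2$ bound. Since $\frac2p\le1-\frac2q$,
$$\|U_sU_t^*\|_{L^{q'}\to L^q}\lesssim M^{4/q}\lambda^{3-6/q}(\lambda\tau)^{-2/p}=M^{4/q}\lambda^{2r}|s-t|^{-2/p}.\tag{8}$$
We have $p>2$ because $q<\infty$. So HLS in time gives
$$\Big\|\int_0^1U_t^*G_t\,dt\Big\|_2^2=\iint\langle U_sU_t^*G_t,G_s\rangle\,ds\,dt\lesssim M^{4/q}\lambda^{2r}\|G\|_{L^{p'}L^{q'}}^2.$$
This is the dual form of (1). ∎

The bound (7) does not use (E). It is unchanged if a bounded amplitude $a(P,\omega)$ is inserted in $S$, and after rescaling it is exactly [S, Proposition 3.4]. Part (ii) also holds with such an amplitude, provided (E) is read for the operator with that amplitude.

## 4. The range that needs no energy bound

**Proof of Theorem 1(iii).** Fix $\nu_0$ and use $x=X_{\nu_0}$ as coordinates on every slice. By (3), the volume element is comparable to $dx$. Put $d=|x(Q)-x(P)|=|J\phi(\nu_0)|$. We claim that $|Z_\delta|\lesssim\delta/d$.

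Let $c>0$ be a small absolute constant. If $\tau+\delta\ge cd$, the claim follows from $|Z_\delta|\lesssim\min(1,\delta/\tau)$. Otherwise, (6) with $\nu=\nu_0$ gives $|J\phi|\ge d/2$ everywhere, so $|\partial\phi|\ge d/4$ on $Z_\delta$. Lemma 4 then applies with $\theta=\kappa$ at every point of $Z_\delta$. Covering $Z_\delta$ by $O(1)$ such caps proves the claim.

Define $U_t$ and $K$ as in §3, now for any $j\ge0$. Since $\frac2p+\frac6q=3-2r\le1$, the computation in (7) yields
$$|K|\lesssim\lambda^3\min\Big(1,\frac1{\lambda\tau},\frac1{\lambda d}\Big)\le\lambda^{2r}\tau^{-2/p}d^{-6/q}.$$
HLS in $\mathbb R^3$ gives (8) without the factor $M^{4/q}$, and we finish as before. ∎

## 5. The energy bound cannot be omitted

We prove Theorem 2. The phase will depend on the digits of $\omega_1$ in a Cantor set, so that the parametrix produces a product of Riesz type whose mean square is too large. Implicit constants do not depend on the parameters $\alpha,R,m$ below.

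**Step 1: a product with large mean.** Let $h$ be the $2\pi$-periodic extension of a fixed nonzero, nonnegative function in $C_c^\infty((1,2))$. Note that $h=0$ on $[-1,1]$. For $\alpha>0$ set
$$H(x)=x-\alpha h(x),\qquad w(x)=\tfrac12|1+e^{iH(x)}|^2=1+\cos H(x).$$
Writing $\langle\cdot\rangle$ for the mean over $[0,2\pi]$, we have
$$\langle w\rangle=1+\alpha\langle h\sin\rangle+O(\alpha^2)>1$$
for small $\alpha$. Fix such an $\alpha$, small compared with $\varepsilon$.

Riemann sums of $w$ converge uniformly to $\langle w\rangle$. So there are an integer $R\ge10$ and $\gamma>1$ with $R^{-1}\sum_{l=0}^{R-1}w(x+2\pi l/R)\ge\gamma$ for all $x$. Averaging over these translations shows that $\langle w(x)G(Rx)\rangle\ge\gamma\langle G\rangle$ for every continuous $2\pi$-periodic $G\ge0$. By induction,
$$\Big\langle\prod_{l=0}^{m-1}w(R^lx)\Big\rangle\ge\gamma^m.\tag{9}$$

**Step 2: smooth digit functions.** Let $C_0=\{0\}$ and $C_k=\{\sum_{i=1}^ka_iR^{-i}:a_i\in\{0,1\}\}$. Fix $\beta\in C_c^\infty((\frac12,\frac32))$ with $0\le\beta\le1$ and $\beta=1$ on $[\frac34,\frac54]$. Put
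$$d_k(y)=\sum_{c\in C_{k-1}}\beta\big(R^k(y-c)\big).$$
The summands have disjoint supports, and
$$d_k(y)=a_k\quad\text{if}\quad\Big|y-\sum_{i=1}^ka_iR^{-i}\Big|\le\tfrac14R^{-k}.\tag{10}$$

For $l>k$, the support of $d_l$ lies within distance $\frac32\sum_{i>k}R^{-i}\le\frac16R^{-k}$ of $C_k$. There $d_k'=0$, by (10). So at each $y$, at most one of the derivatives $d_k'(y)$ is nonzero. Also $|d_k'|\lesssim R^k$.

Define
$$v(x,y)=\sum_{k\ge1}d_k(y)\,h(R^{-k}x),\qquad x,y\in\mathbb R.$$
The sum is locally finite, so $v$ is smooth. By the preceding observations,
$$|v_x|+|v_{xx}|+|v_{xy}|\lesssim1.\tag{11}$$

**Step 3: the phase.** For $z\in\mathbb R^3$ let
$$u_0(z,\omega)=z\cdot\omega-\alpha v(z_1,\omega_1),\qquad N_0=\nabla u_0/|\nabla u_0|.$$
By (11), $|\nabla N_0|\lesssim\alpha$ and $|\partial N_0|\lesssim1$. For $0\le t\le1$, the map $z\mapsto x=z+tN_0(z,\omega)$ is therefore a diffeomorphism of $\mathbb R^3$. Its inverse $z(t,x,\omega)$ is smooth and satisfies $|\partial z|\lesssim1$.

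Set $u(t,x,\omega)=u_0(z(t,x,\omega),\omega)$. Since $\nabla u_0\cdot dN_0=0$, at fixed $\omega$ we have
$$du=\nabla u_0\cdot dz=\nabla u_0\cdot dx-|\nabla u_0|\,dt.$$
Thus $u$ solves the eikonal equation:
$$u_t=-|\nabla u|,\qquad\nabla u=\omega-\alpha v_x(z_1,\omega_1)e_1.\tag{12}$$

By (11), $\nabla u-\omega$ is $O(\alpha)$ in $C^1(\mathbb S^2)$, uniformly in $(t,x)$. The same then holds for $b-1$ and $N-\omega$, which gives (H1) and (H2). It also gives $\nabla_xX_\omega=I+O(\alpha)$ on all of $\mathbb R^3$, which implies (H3).

**Step 4: the test functions.** Let $m$ be large, and put
$$\Gamma=\Big\{\sum_{k=m+1}^{2m}a_kR^{-k}:a_k\in\{0,1\}\Big\},\qquad B=\Big\{\eta\in\mathbb R^3:|\eta|\le\frac{R^{-2m}}{100}\Big\},\qquad\Omega=[0,2\pi R^{2m}]^3.$$
Let $F$ be the indicator function of the disjoint union of the balls $e_3+ce_1+B$, $c\in\Gamma$. Then $F\in L^2(A_0)$ and $\|F\|_2^2=2^m|B|$.

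Take $\xi=e_3+ce_1+\eta$ in this union, and let $\omega=\xi/|\xi|$. Then
$$|\xi|=1+O(R^{-2m}),\qquad\omega_1=c+\eta_1+O(R^{-3m}).$$
In particular $|\omega_1-c|\le R^{-2m}/10$. For $k\le2m$, the $k$-th truncation of $c$ is therefore within $(\frac19+\frac1{10})R^{-k}<\frac14R^{-k}$ of $\omega_1$. By (10),
$$d_k(\omega_1)=0\quad(k\le m),\qquad d_k(\omega_1)=a_k\quad(m<k\le2m).$$

It follows that $v_x(\cdot,\omega_1)=O(R^{-m})$. By (12), $u(t,x,\omega)=u_0(x,\omega)-t+O(R^{-m})$. For $x\in\Omega$, the terms of $v$ with $k>2m$ vanish, because $0\le R^{-k}x_1<1$. Hence
$$v(x_1,\omega_1)=\sum_{k=m+1}^{2m}a_kh(R^{-k}x_1)=O(m).$$
Altogether, on $[0,1]\times\Omega$,
$$|\xi|\,u(t,x,\omega)=x_3-t+x\cdot\eta+\sum_{k=m+1}^{2m}a_kH(R^{-k}x_1)+O(R^{-m}).$$
Integrating in $\eta$ and summing over the digits gives
$$|SF(t,x)|=\Big|\int_Be^{ix\cdot\eta}d\eta\Big|\prod_{k=m+1}^{2m}\big|1+e^{iH(R^{-k}x_1)}\big|+O\big(2^mR^{-m}|B|\big).$$

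The first factor is at least $|B|/2$, since $|x\cdot\eta|\le1$. By (9), the product has mean square at least $(2\gamma)^m$ on $\Omega$. The error term is $o(|B|)$. By Hölder's inequality, for every $t\in[0,1]$ and $q\ge2$,
$$\frac{\|SF\|_{L^q(\Sigma_t)}}{\|F\|_2}\gtrsim\frac{|B|\,|\Omega|^{1/q}(2\gamma)^{m/2}}{(2^m|B|)^{1/2}}\approx\Big(\gamma R^{-6(1-2/q)}\Big)^{m/2}.$$
Since $\gamma>1$, the right side tends to infinity with $m$ for all $q$ in some interval $[2,q_0)$. The bound is uniform in $t$, so (1) fails for every $p$. ∎

**Scope.** Theorem 2 concerns the hypotheses (H1)–(H3) only. It is not a counterexample for the particular phases used in [KRS], which satisfy many further estimates. For those phases, the $L^2$ bound on the initial slice is the subject of a separate paper [S2].

I do not know whether (E) can be dropped for a fixed pair with $q>2$ and $r<1$, such as $p=q=4$, when $\varepsilon$ may depend on the pair. The argument of [S] needs (E) for these pairs as well.
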